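\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{\bf Remark}
\newtheorem*{example}{\bf Example}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\CC{\mathscr C}
\def\Sp{\textup{Sp}}
\def\Sym{\operatorname{Sym}}
\def\Im{\operatorname{Im}}
\def\bu{\mathbf u}
\def\bn{\mathbf n}
\newcommand{\Tau}{{\mathrm T}}
\newcommand{\Zeta}{{\mathrm Z}}
\renewcommand{\d}{{\mathrm d}}
\newcommand\trans[1]{{}^t#1}
\allowdisplaybreaks

\begin{document}

\title[$\Sp_4$ modularity and symmetric powers]
{On $\Sp_4$ modularity and symmetric powers of a second order differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Yang and Zudilin which attaches explicit linear differential equations of order 4 and~5 to an $\Sp_4$-modular form of weight~1. Both equations come from symmetric powers of a single equation of order~2.
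\end{abstract}

\maketitle

\section{Introduction}
\label{s0}

Let $u_0,u_1,u_2,u_3$ be a symplectic basis of periods of a one-parameter family of Calabi--Yau threefolds, for instance, a suitable basis of solutions of
$$
\theta^4u=5z(5\theta+1)(5\theta+2)(5\theta+3)(5\theta+4)u,
\qquad \theta=z\frac{\d}{\d z}.
$$
Y.~Yang and W.~Zudilin \cite{YZ} observed that quotients of the wronskians of these functions form a symmetric $2\times2$ matrix~$\Tau$, on which the monodromy group $\Gamma\subset\Sp_4(\R)$ acts by fractional linear transformations. Along the curve traced by~$\Tau$, the parameter $z$ behaves like a modular function, and one of the wronskians, $w$, like a modular form of weight~$1$.

The main theorem of \cite{YZ} (Theorems 3 and~4 there, with Theorems 5 and~6 as its fourth order counterpart) goes the other way. It starts from such a curve and such a pair $z,w$, builds three $\Gamma$-invariant functions $p_1,p_2,p_3$, and expresses through them a fifth order equation satisfied by~$w$ and a fourth order equation whose projective monodromy group contains~$\Gamma$. The model is the classical fact that a modular form of weight~$n$, as a function of a modular function, satisfies a linear equation of order $n+1$; see \cite[\S\,5.4]{Za}.

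The original proof has two computational stages. First, the transformation laws of several auxiliary functions and their derivatives are worked out in order to check that each $p_j$ is invariant; for $p_3$ the details are omitted because of their length. Then the solutions are differentiated four or five times and the auxiliary functions are eliminated; only the leading terms of this elimination are printed.

The purpose of this note is to give a proof that needs neither stage. We show that the fifth order operator is
\begin{equation}
\label{e-intro}
\Sym^4\bigl(\theta^2+p_1\theta+\tfrac14p_2\bigr)+2p_3\theta+(\theta p_3)+4p_1p_3,
\end{equation}
and that the fourth order one is conjugate to $\Sym^3(\theta^2+p_1\theta+\frac14p_2)-\frac12p_3$. Completing the square in the second order operator removes $z$ and $w$ from the problem altogether. What remains is to multiply out two factored operators that involve a single function. The group plays no role in this, and the invariance of the $p_j$ follows at the end because a monic operator is determined by its solutions. All the steps can be checked by hand.

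The tools are known. Writing an operator as a symmetric power plus differential invariants goes back to the classical theory in Wilczynski's book~\cite{Wi}. For the fourth order equation of special geometry this was done by Ceresole, D'Auria, Ferrara, Lerche and Louis \cite[\S\,2.1]{CDFLL}, and the fourth order identity in our Lemma~\ref{l3} is their formulas (2.5), (2.7) and~(2.9) in a different variable. The factorizations in Lemma~\ref{l2} are the local normal forms of Calabi--Yau operators; see Yu~\cite{Yu} and Bogner~\cite{Bo}. Almkvist~\cite{Al} derived the fourth order equation from a given fifth order one by means of wronskian identities. Recently Jafari \cite[Theorem~19.10]{Ja}, starting from the coefficients given in~\cite{YZ}, identified $p_3$ with a multiple of the fourth Schwarzian of the fifth order operator. Our contribution is to establish the equations themselves, and the invariance, by way of~\eqref{e-intro}. No result of these papers or of~\cite{YZ} is assumed.

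Section~\ref{s1} recalls symmetric powers. The theorems are stated in Section~\ref{s2} and proved in Section~\ref{s3}. For completeness, Section~\ref{s4} treats the two direct theorems of~\cite{YZ}; it is not needed for the rest. We do not discuss V.~Pa\c sol's appendix to~\cite{YZ}.

\section{Symmetric powers of second order equations}
\label{s1}

All differential operators below have locally meromorphic coefficients. We shall repeatedly use that \emph{a monic operator of order~$m$ is determined by $m$ linearly independent solutions}: the difference of two such operators has order less than~$m$, hence vanishes.

Let $\delta$ be the differentiation with respect to a local coordinate. If $y_1,y_2$ is a basis of solutions of $\delta^2+a\delta+b$, then the $n$th powers of all solutions span the same space as the $n+1$ independent functions $y_1^jy_2^{n-j}$. The monic operator of order $n+1$ annihilating this space is denoted by $\Sym^n(\delta^2+a\delta+b)$. It is computed by a standard recursion (see~\cite{BMW}).

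\begin{Lemma}
\label{l1}
We have $\Sym^n(\delta^2+a\delta+b)=K_{n+1}$, where
\begin{equation}
\label{e-rec}
K_0=1,\qquad K_1=\delta,\qquad K_{j+1}=(\delta+ja)K_j+j(n+1-j)bK_{j-1}.
\end{equation}
\end{Lemma}

\begin{proof}
If $\delta^2y=-a\,\delta y-by$, then induction on~$j$ gives
$$
K_j(y^n)=n(n-1)\dotsb(n-j+1)\,y^{n-j}(\delta y)^j.
$$
Thus the monic operator $K_{n+1}$ annihilates~$y^n$.
\end{proof}

For an operator $\partial^2+Q$, with the prime denoting~$\partial$, the recursion gives the familiar expressions for $\Sigma_n=\Sym^n(\partial^2+Q)$:
\begin{equation}
\label{e-Sigma}
\begin{aligned}
\Sigma_3&=\partial^4+10Q\partial^2+10Q'\partial+3Q''+9Q^2,\\
\Sigma_4&=\partial^5+20Q\partial^3+30Q'\partial^2+(18Q''+64Q^2)\partial+4Q'''+64QQ'.
\end{aligned}
\end{equation}
Recall that the formal adjoint reverses products, fixes functions and sends $\partial$ to~$-\partial$. Looking at the leading term, one sees that a non-zero skew-adjoint operator has odd order. The operator $\Sigma_4$ is skew-adjoint, since it equals $\partial^5+10(Q\partial^3+\partial^3\circ Q)+\sigma\partial+\partial\circ\sigma$ with $\sigma=32Q^2-6Q''$.

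\section{The converse theorems}
\label{s2}

\noindent{\bf Assumptions.}
Let $t$ be a meromorphic function of~$\tau$ on a domain in the upper half-plane. Put
$$
\tau_1=\tau,\quad \tau_2=-\int t\,\d\tau,\quad \tau_3=\int t^2\,\d\tau,\qquad
\Tau=\begin{pmatrix}\tau_1&\tau_2\\ \tau_2&\tau_3\end{pmatrix},\quad \tau_4=\det\Tau,
$$
and let $\CC$ be the curve swept out by all the branches of~$\Tau$, with $\tau$ as a local coordinate. Suppose that a group $\Gamma\subset\Sp_4(\R)$ acts on~$\CC$ by
$$
\gamma\Tau=(A\Tau+B)(C\Tau+D)^{-1},\qquad \gamma=\begin{pmatrix}A&B\\C&D\end{pmatrix},
$$
and write $F|\gamma$ for the function $F(\gamma\Tau)$. Let $z$ and $w$ be non-constant meromorphic functions on~$\CC$ such that, for a character $\chi$ of~$\Gamma$,
\begin{equation}
\label{e-mod}
z|\gamma=z,\qquad w|\gamma=\chi(\gamma)\det(C\Tau+D)\,w\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
(In~\cite{YZ} it is also required that $\Gamma$ be discrete and contain certain translations. We shall not use this.)

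\medskip
\noindent{\bf Notation.}
The operator $\partial=\d/\d\tau$ applied to a function is indicated by a prime, and $\theta=z\,\d/\d z$ by a dot. We set $w_0=w$ and $w_j=\tau_jw$ for $j=1,\dots,4$. When $t$ is non-constant, we define, following~\cite{YZ},
\begin{gather*}
v=t',\qquad G_1=\frac{z'}z,\qquad G_2=\frac{w'}w,\qquad G_3=\frac{v'}v,
\\
p_1=\frac{2G_1'-G_1(G_2+G_3)}{2G_1^2},\qquad
p_2=\frac{24G_3'-20(G_2+G_3)'+5(G_2+G_3)^2-8G_3^2}{20G_1^2},
\\
p_3=\frac{-10G_3'''+40G_3G_3''+21(G_3')^2-54G_3^2G_3'+9G_3^4}{50G_1^4}.
\end{gather*}

\begin{Theorem}[{\cite[Theorems 3 and 4]{YZ}}]
\label{t1}
As functions of~$z$, the five functions $w_0,\dots,w_4$ satisfy a fifth order linear differential equation with $\Gamma$-invariant coefficients. If $t$ is non-constant, then $p_1,p_2,p_3$ are $\Gamma$-invariant, and $w_0,\dots,w_4$ form a basis of solutions of the operator
\begin{equation}
\label{e-five}
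\begin{split}
&\theta^5+10p_1\theta^4+(10\dot p_1+35p_1^2+5p_2)\theta^3
\\
&+\bigl(5\ddot p_1+\tfrac{15}2\dot p_2+45p_1\dot p_1+50p_1^3+30p_1p_2\bigr)\theta^2
\\
&+\bigl(\dddot p_1+11p_1\ddot p_1+7\dot p_1^2+46p_1^2\dot p_1+24p_1^4
\\
&\qquad+\tfrac92\ddot p_2+30p_1\dot p_2+14\dot p_1p_2+52p_1^2p_2+4p_2^2+2p_3\bigr)\theta
\\
&+\dddot p_2+9p_1\ddot p_2+7\dot p_1\dot p_2+2\ddot p_1p_2+26p_1^2\dot p_2+20p_1\dot p_1p_2
\\
&\qquad+24p_1^3p_2+4p_2\dot p_2+8p_1p_2^2+\dot p_3+4p_1p_3.
\end{split}
\end{equation}
\end{Theorem}

For the fourth order equation, let $W(a,b)=a\dot b-\dot ab$ and
$$
\bu=\trans{(u_3,u_2,u_1,u_0)}
=wG_1^{-1/2}\cdot\trans{(t\tau_1+\tau_2,\;t\tau_2+\tau_3,\;t,\;1)}.
$$

\begin{Theorem}[{\cite[Theorems 5 and 6]{YZ}}]
\label{t2}
Let $t$ be non-constant. The functions
$$
W(w_1,w_4)^{1/2},\quad W(w_3,w_4)^{1/2},\quad W(w_0,w_3)^{1/2},\quad W(w_0,w_1)^{1/2}
$$
agree up to sign with $u_3,u_2,u_1,u_0$. They form a basis of solutions of a fourth order linear equation whose coefficients are polynomials in the $p_j$ and their $\theta$-derivatives. We have $\bu|\gamma=\pm\chi(\gamma)\gamma\bu$ for all $\gamma\in\Gamma$, so that the projective monodromy group of this equation contains~$\Gamma$.

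Furthermore, if $g=\exp(-2\int p_1\,\d z/z)$, then the functions $gu_j$ are annihilated by
\begin{equation}
\label{e-four}
\begin{split}
&\theta^4+16p_1\theta^3+\tfrac12(38\dot p_1+187p_1^2+5p_2)\theta^2
\\
&+\tfrac12(22\ddot p_1+294p_1\dot p_1+472p_1^3+5\dot p_2+40p_1p_2)\theta
\\
&+\tfrac1{16}\bigl(40\dddot p_1+680p_1\ddot p_1+460\dot p_1^2+4420p_1^2\dot p_1+3465p_1^4
\\
&\qquad+12\ddot p_2+160p_1\dot p_2+124\dot p_1p_2+622p_1^2p_2+9p_2^2-8p_3\bigr).
\end{split}
\end{equation}
\end{Theorem}

\begin{Remark}
\label{r1}
The long expressions are expansions of short ones. Put
\begin{equation}
\label{e-L}
\begin{gathered}
S_n=\Sym^n\bigl(\theta^2+p_1\theta+\tfrac14p_2\bigr),
\\
L_5=S_4+2p_3\theta+\dot p_3+4p_1p_3,\qquad L_4=S_3-\tfrac12p_3.
\end{gathered}
\end{equation}
Then \eqref{e-five} is $L_5$, and \eqref{e-four} is $L_4$ with $\theta$ replaced by $\theta+\frac52p_1$. Both claims are read off from~\eqref{e-rec}; we record the intermediate operators for the reader who wishes to check them. For $n=4$,
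\begin{align*}
K_2&=\theta^2+p_1\theta+p_2,
\\
K_3&=\theta^3+3p_1\theta^2+(\dot p_1+2p_1^2+\tfrac52p_2)\theta+\dot p_2+2p_1p_2,
\\
K_4&=\theta^4+6p_1\theta^3+(4\dot p_1+11p_1^2+4p_2)\theta^2
\\
&\quad+(\ddot p_1+7p_1\dot p_1+6p_1^3+\tfrac72\dot p_2+11p_1p_2)\theta
\\
&\quad+\ddot p_2+5p_1\dot p_2+2\dot p_1p_2+6p_1^2p_2+\tfrac32p_2^2,
\end{align*}
and $(\theta+4p_1)K_4+p_2K_3$ is \eqref{e-five} without the terms in~$p_3$. For $n=3$, after the replacement of~$\theta$,
\begin{align*}
K_2&=\theta^2+6p_1\theta+\tfrac52\dot p_1+\tfrac{35}4p_1^2+\tfrac34p_2,
\\
K_3&=\theta^3+\tfrac{21}2p_1\theta^2+(\tfrac{17}2\dot p_1+\tfrac{143}4p_1^2+\tfrac74p_2)\theta
\\
&\quad+\tfrac52\ddot p_1+\tfrac{115}4p_1\dot p_1+\tfrac{315}8p_1^3+\tfrac34\dot p_2+\tfrac{47}8p_1p_2,
\end{align*}
and $(\theta+\frac{11}2p_1)K_3+\frac34p_2K_2$ is \eqref{e-four} without the term in~$p_3$. From now on we work with~\eqref{e-L} only.
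\end{Remark}

\begin{example}
For $t=\tau$ we have $G_3=p_3=0$, so that $L_5=S_4$. This is the classical equation for a modular form of weight~$4$, with solutions $w,\tau w,\dots,\tau^4w$. In general, $p_3$ measures the deviation from this case.
\end{example}

\section{Proofs of the converse theorems}
\label{s3}

In Lemmas \ref{l2}--\ref{l4} the function $t$ is non-constant. These lemmas are local and do not involve~$\Gamma$. We abbreviate
$$
G=G_3,\qquad Q=\tfrac1{10}(3G'-G^2),\qquad R=G_1^4p_3,
$$
all of which depend on $t$ alone, and we let $\Sigma_n$ be as in~\eqref{e-Sigma} with this~$Q$. Define
$$
\Lambda_5=(\partial-G)^2\partial(\partial+G)^2,\qquad
\Lambda_4=(\partial-G)\partial^2(\partial+G).
$$

\begin{Lemma}
\label{l2}
The entries of $v^{-1}(1,\tau_1,\tau_2,\tau_3,\tau_4)$ form a basis of solutions of~$\Lambda_5$, and those of $v^{-1}(1,\,t,\,t\tau_1+\tau_2,\,t\tau_2+\tau_3)$ form a basis of solutions of~$\Lambda_4$.
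\end{Lemma}

\begin{proof}
Since $\partial+G=v^{-1}\partial v$ and $\partial-G=v\partial v^{-1}$ as operators, we have
$$
\Lambda_5=v\,\partial^2\,v^{-1}\partial\,v^{-1}\partial^2\,v,\qquad
\Lambda_4=v\,\partial\,v^{-1}\partial^2\,v^{-1}\partial\,v.
$$
Now $\tau_4'=\tau_3+2t\tau_2+t^2\tau_1$ and $(t\tau_1+\tau_2)'=v\tau_1$, whence
\begin{align*}
(1,\tau_1,\tau_2,\tau_3,\tau_4)
&\xrightarrow{v^{-1}\partial^2}\bigl(0,0,-1,2t,2(t\tau_1+\tau_2)\bigr)
\xrightarrow{v^{-1}\partial}(0,0,0,2,2\tau_1)\xrightarrow{\partial^2}0,
\\
(1,\,t,\,t\tau_1+\tau_2,\,t\tau_2+\tau_3)
&\xrightarrow{v^{-1}\partial}(0,1,\tau_1,\tau_2)
\xrightarrow{v^{-1}\partial^2}(0,0,0,-1)\xrightarrow{\partial}0.
\end{align*}
The triangular shape of these rows also shows the linear independence.
\end{proof}

\begin{Lemma}
\label{l3}
We have $\Lambda_4=\Sigma_3-\frac12R$ and $\Lambda_5=\Sigma_4+2R\partial+R'$.
\end{Lemma}

\begin{proof}
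Put $\rho=G'''-GG''$. In view of
$$
10Q''=3G'''-2GG''-2(G')^2,\qquad 100Q^2=9(G')^2-6G^2G'+G^4,
$$
the definition of $p_3$ says that $R=6Q''+18Q^2-2\rho$. Therefore
$$
\Lambda_4=(\partial-G)(\partial^3+G\partial^2+2G'\partial+G'')
=\partial^4+10Q\partial^2+10Q'\partial+\rho=\Sigma_3-\tfrac12R.
$$

The two sides of the second identity are monic and skew-adjoint, so it suffices to compare the coefficients of $\partial^3$ and~$\partial$. With $h=G'+G^2$ and $k=3G'+G^2$,
$$
\Lambda_5=(\partial^2-2G\partial+G^2-G')(\partial^3+2G\partial^2+k\partial+h').
$$
The coefficient of $\partial^3$ is $4G'+k-4G^2+G^2-G'=20Q$, and that of $\partial$ is
\begin{align*}
&k''+2h''-2G(k'+h')+(G^2-G')k
\\
&\qquad=5G'''-2GG''+3(G')^2-6G^2G'+G^4
\\
&\qquad=30Q''+100Q^2-4\rho=18Q''+64Q^2+2R,
\end{align*}
as required by~\eqref{e-Sigma}.
\end{proof}

The next lemma brings in $z$ and~$w$. It explains the definitions of $p_1$ and~$p_2$.

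\begin{Lemma}
\label{l4}
Let $f=vw$. Then $L_5=G_1^{-5}f\Lambda_5f^{-1}$ and $L_4=G_1^{-4}f^{3/4}\Lambda_4f^{-3/4}$.
\end{Lemma}

\begin{proof}
Put $s=f'/f=G_2+G_3$. By definition,
\begin{equation}
\label{e-p}
\theta=G_1^{-1}\partial,\qquad G_1p_1=\frac{G_1'}{G_1}-\frac s2,\qquad
\frac{G_1^2p_2}4=Q-\frac{s'}4+\frac{s^2}{16}.
\end{equation}
Hence
$$
G_1^2\bigl(\theta^2+p_1\theta+\tfrac14p_2\bigr)
=\bigl(\partial-\tfrac s4\bigr)^2+Q=f^{1/4}(\partial^2+Q)f^{-1/4}.
$$
So the solutions of $\theta^2+p_1\theta+\frac14p_2$ are those of $\partial^2+Q$ multiplied by~$f^{1/4}$. Raising them to the $n$th power we get
$$
S_n=G_1^{-n-1}f^{n/4}\Sigma_nf^{-n/4},
$$
because both sides are monic in~$\theta$ and have the same solutions. Next, \eqref{e-p} and $p_3=R/G_1^4$ give
$$
G_1^5(2p_3\theta+\dot p_3+4p_1p_3)=2R(\partial-s)+R'=f(2R\partial+R')f^{-1}.
$$
It remains to apply Lemma~\ref{l3}.
\end{proof}

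The group enters through a single matrix. Here $t$ may be constant. Let $E$ be the $2\times2$ identity matrix and
$$
X=\begin{pmatrix}\Tau\\E\end{pmatrix},\quad
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
J=\begin{pmatrix}0&-E\\E&0\end{pmatrix},
$$
$$
\Pi=wX\epsilon\,\trans X
=\begin{pmatrix}0&w_4&-w_2&w_1\\-w_4&0&-w_3&w_2\\w_2&w_3&0&w_0\\-w_1&-w_2&-w_0&0\end{pmatrix}.
$$

\begin{Lemma}
\label{l5}
We have $\Pi|\gamma=\chi(\gamma)\,\gamma\Pi\,\trans\gamma$ for $\gamma\in\Gamma$, and $\Pi J\dot\Pi=-\bu\,\trans\bu$.
\end{Lemma}

\begin{proof}
With $N=C\Tau+D$ we have $X|\gamma=\gamma XN^{-1}$ and $N^{-1}\epsilon\,\trans{N^{-1}}=\epsilon/\det N$. Together with~\eqref{e-mod}, this is the first assertion. For the second, $\trans XJX=0$ and $\trans XJ\dot X=\dot\Tau$ give
$$
\Pi J\dot\Pi=w^2X\epsilon\dot\Tau\epsilon\,\trans X
=-\frac{w^2}{G_1}\,X\begin{pmatrix}t^2&t\\t&1\end{pmatrix}\trans X=-\bu\,\trans\bu.
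\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t1}}]
Let $V$ be the $\C$-span of $w_0,\dots,w_4$, of dimension $m\le5$, and let $L$ be the monic operator in~$\theta$ of order~$m$ that annihilates~$V$. By Lemma~\ref{l5} we have $V|\gamma=V$. As $z$ is invariant, $\theta$ commutes with~$|\gamma$. Applying $|\gamma$ to the coefficients of~$L$ therefore produces a monic operator of the same order that annihilates~$V$, that is, $L$ itself. Thus $\theta^{5-m}L$ is a fifth order operator with invariant coefficients which annihilates the~$w_j$.

If $t$ is non-constant, then Lemmas \ref{l2} and~\ref{l4} show that the functions $fv^{-1}=w_0$ and $fv^{-1}\tau_j=w_j$ form a basis of solutions of~$L_5$. So $L=L_5$, which is~\eqref{e-five}, and the coefficients of~\eqref{e-five} are invariant. The coefficient of $\theta^4$ now gives the invariance of~$p_1$, that of $\theta^3$ the invariance of~$p_2$, and that of $\theta$ the invariance of~$p_3$.
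\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t2}}]
The diagonal entries of $\bu\,\trans\bu=-\Pi J\dot\Pi$ read
$$
u_3^2=W(w_1,w_4),\quad u_2^2=W(w_3,w_4),\quad u_1^2=W(w_0,w_3),\quad u_0^2=W(w_0,w_1).
$$
Since $\trans\gamma J\gamma=J$, Lemma~\ref{l5} also gives $(\bu\,\trans\bu)|\gamma=\chi(\gamma)^2(\gamma\bu)\,\trans{(\gamma\bu)}$, whence $\bu|\gamma=\pm\chi(\gamma)\gamma\bu$. A path on~$\CC$ from $\Tau$ to $\gamma\Tau$ closes up in $\Gamma\backslash\CC$, where $z$ and the $p_j$ are defined, and continuation along it takes $\bu$ to~$\bu|\gamma$. This is the assertion on the monodromy.

By~\eqref{e-p}, the function $f/G_1^2$ has logarithmic $\theta$-derivative $-2p_1$. So it equals~$g$, up to an immaterial constant, and $u_0=g^{1/4}f^{3/4}v^{-1}$. By Lemmas \ref{l2} and~\ref{l4}, for any constant~$\kappa$ the functions $g^\kappa u_j$ form a basis of solutions of $g^{\kappa+1/4}L_4\,g^{-\kappa-1/4}$. This operator is $L_4$ with $\theta$ replaced by $\theta+(2\kappa+\frac12)p_1$, so its coefficients are polynomials in the $p_j$ and their $\theta$-derivatives. The choice $\kappa=0$ gives the equation for the~$u_j$, and $\kappa=1$ gives~\eqref{e-four}.
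\end{proof}

\section{Holomorphic and non-holomorphic $\Sp_4$-modularity}
\label{s4}

We finish with the direct statements of~\cite{YZ}. Now $\bu=\trans{(u_3,u_2,u_1,u_0)}$ denotes a basis of solutions of a fourth order equation in~$z$, on which the monodromy acts by $\bu\mapsto\gamma\bu$ with $\gamma\in\Gamma\subset\Sp_4(\R)$. Write $\omega(\mathbf a,\mathbf b)=\trans{\mathbf a}J\mathbf b$ and $\bu_z=\d\bu/\d z$, and assume that $\omega(\bu,\bu_z)=0$. Put $x=\trans{(u_1,u_0)}$ and $w_{01}=-\det(x\ x_z)$. Where $w_{01}\ne0$, the equality $(\bu\ \bu_z)=X\,(x\ x_z)$ with $X=\binom{\Tau}{E}$ defines a symmetric matrix~$\Tau$. Following Aganagic, Bouchard and Klemm~\cite{ABK}, set
$$
Y=\Im\Tau,\qquad \phi=\trans xYx,\qquad \Zeta=\overline\Tau+2i\phi^{-1}Yx\,\trans xY.
$$

\begin{Theorem}[{\cite[Theorems 1 and 2]{YZ}}]
\label{t3}
A monodromy $\gamma\in\Gamma$ fixes~$z$ and acts, wherever these quantities are defined, by
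\begin{alignat*}{2}
\Tau&\mapsto\gamma\Tau,&\qquad w_{01}&\mapsto\det(C\Tau+D)\,w_{01},
\\
\Zeta&\mapsto\gamma\Zeta,&\qquad \phi\overline w_{01}&\mapsto\det(C\Zeta+D)\,\phi\overline w_{01}.
\end{alignat*}
If $\det Y<0$ and $\Im(u_3\overline u_1+u_2\overline u_0)>0$, then $\phi\ne0$ and $\Im\Zeta$ is positive definite.
\end{Theorem}

The first line is proved as in~\cite{YZ}. For the second we replace the brute force verification there by the description of~$\Zeta$ that is customary in special K\"ahler geometry (see~\cite{CRTV}).

\begin{proof}
Suppose that a $4\times2$ matrix $\binom MEU$, with $U$ invertible, is multiplied by~$\gamma$ on the left. Then $M$ goes to $\gamma M$, and $\det U$ goes to $\det(CM+D)\det U$. Applied to $(\bu\ \bu_z)$, this gives the first line. We apply it again to $(\bu\ \bn)$, where
$$
\bn=\omega(\bu,\overline{\bu}_z)\,\overline\bu-\omega(\bu,\overline\bu)\,\overline{\bu}_z;
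$$
this vector goes to $\gamma\bn$ because $\gamma$ is real and symplectic. From $\trans XJ\overline X=-2iY$ we find $\bn=\overline X\xi$ with
$$
\xi=-2i\bigl((\trans xY\overline x_z)\,\overline x-(\trans xY\overline x)\,\overline x_z\bigr)
=2i\,\overline w_{01}\,\epsilon Yx.
$$
In particular, $\trans xY\xi=0$ and $\det(x\ \xi)=-2i\phi\overline w_{01}$. The definition of $\Zeta$ yields $\Zeta x=\Tau x$ and $\Zeta\xi=\overline\Tau\xi$. Thus $(\bu\ \bn)=\binom\Zeta E(x\ \xi)$, and the second line follows.

For the last claim consider the hermitian form $\langle\mathbf a,\mathbf b\rangle=\omega(\overline{\mathbf a},\mathbf b)/2i$. If $M$ is symmetric, the columns of $\binom ME$ have Gram matrix $\Im M$. The hypotheses say that the form has signature $(1,1)$ on the column space of~$X$ and that $\langle\bu,\bu\rangle>0$. The vector $\overline\bn$ is non-zero, lies in this space, and is orthogonal to~$\bu$ because $\omega(\bu,\bn)=0$. Hence $\langle\overline\bn,\overline\bn\rangle<0$. This excludes $\phi=0$, which would give $\xi=cx$ and $\langle\overline\bn,\overline\bn\rangle=|c|^2\langle\bu,\bu\rangle$. Finally, $\langle\bn,\bn\rangle=-\langle\overline\bn,\overline\bn\rangle>0$, while $\langle\bn,\bu\rangle=0$ since $\trans XJX=0$. The form is therefore positive definite on the span of $\bu$ and~$\bn$, which means that $\Im\Zeta>0$.
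\end{proof}

\end{document}
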